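\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\allowdisplaybreaks

\title[Multispecies ASEP on the Half-Line]{Transition Probabilities of the Multispecies ASEP on the Half-Line with an Integrable Reservoir}
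\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the master equation of the asymmetric simple exclusion process with any number of species on the half-line, for every reservoir given by a Markov solution of the reflection equation. The transition probability between any two configurations with a common constant background is an absolutely convergent sum of explicit contour integrals. We also express joint $q$-moments of the height functions of different species by contour integrals.

\smallskip
\noindent\emph{Key words:} multispecies ASEP; reflection equation; Bethe ansatz; wheel conditions.
\end{abstract}

\maketitle

\section{Introduction}

Contour integral formulas for transition probabilities are a basic tool in the study of the asymmetric simple exclusion process (ASEP). On the full line they were found for one species of particles in \cite{Sc1,TW1}, and for any number of species in \cite{TW2}; see also \cite{BW1,GMW,Le}. This paper treats the multispecies process on the half-line, with a reservoir attached to the first site.

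For one species, the half-line with a closed end was solved in \cite{TW3}. With a reservoir, the number of particles is no longer conserved, and the work \cite{TW4} describes the Laplace transforms of the transition probabilities through inverses of infinite matrices. If the reservoir injects particles but never removes them, there is a contour integral formula. It was conjectured in \cite{GGMW} and proved in \cite[Theorem~2.2]{GMRW}. A second formula, for equal initial and final numbers of particles, was recently given in \cite{GGGMW}.

With several species, the reservoir may turn one species into another. Large families of integrable reservoirs were constructed in \cite{CFRV}. The best known one defines the random walk on the Hecke algebra of type B, whose symmetries, dualities and stationary measures are studied in \cite{Bu,BT,He,Ku}. To our knowledge, the transition probabilities have not been determined for any reservoir with two or more species of particles.

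We determine them for all integrable reservoirs at once. The results are the following.
\begin{itemize}\itemsep=1pt
\item The generator has a family of explicit eigenfunctions $\Psi_\bc(X;z_1,\dots,z_N)$, whichever species fills the half-line near infinity; see Proposition~\ref{prop:eigen}.
\item There is an explicit unitriangular matrix $D$, with explicit inverse, such that the expectation of $D(X_t,Y)$ is an $N$-fold integral of one such eigenfunction. Here $N$ is the number of particles in $Y$, and it does not depend on the initial configuration; see Theorem~\ref{thm:main}$(i)$.
\item Every transition probability is an absolutely convergent sum of contour integrals; see Theorem~\ref{thm:main}$(ii)$. For the reservoirs of \cite{CFRV} which never produce the background species, one integral suffices; see Theorem~\ref{thm:main}$(iii)$ and Example~\ref{ex:CFRV}.
\item Joint $q$-moments of height functions, at $N$ distinct sites and for arbitrary species, are $N$-fold integrals; see Theorem~\ref{thm:moments}. For the type B random walk started at the identity and ordered species, the integrand is a product; see Corollary~\ref{cor:typeB}.
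\end{itemize}

The third item is the main result. The fourth is a half-line counterpart of the formulas in \cite{BW2,BK}. For one species, with empty initial data and a relation between the two boundary rates, moment formulas were obtained in \cite{BC}.

The sum in the third item is infinite in general. We do not study its behavior at large times, and we do not treat a segment with two reservoirs.

The eigenfunctions are products of Sklyanin's creation operators \cite{Sk} applied to a product vector adapted to the boundary, as in \cite{CLSW}. The difficulty lies in the initial condition. To verify it we introduce inhomogeneities $s_x$ and evaluate the integral by successive residues. Each residue creates new poles in the remaining variables, and we show that a vanishing (``wheel'') condition on the creation operators cancels them. This technique is used for quantum toroidal currents in \cite[Section~4.3]{FJM}, and vanishing properties of one-species wave functions play a similar role in \cite{GGGMW}. The surviving residues are at $z_j=s_x^{-1}$, where monodromy matrices factorize as in the quantum inverse problem \cite{KMT}. At these points the reservoir contributes only a scalar, and the integral becomes a product of $N$ single integrals. No nested Bethe ansatz is needed, so the number of species plays no role in the argument. The matrix $D$ is a product of two $q$-exponentials, like the duality functions in \cite{CGRS,Sc2}.

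Section~\ref{sec:prel} defines the process and the integrable reservoirs. In Section~\ref{sec:Bethe} we construct the eigenfunctions, prove the wheel condition and introduce $D$. The transition probabilities are computed in Section~\ref{sec:main} and the moments in Section~\ref{sec:moments}. Appendix~\ref{sec:conv} contains the estimates needed for convergence.

\begin{Notation}
We fix a real number $q>0$, $q\ne1$, and put
\begin{gather*}
\phi(z)=\frac{1-z}{1-qz},\qquad
\ve(z)=\frac1{\phi(z)}+q\phi(z)-1-q=\frac{(1-q)^2z}{(1-z)(1-qz)},\\
[k]_q=\frac{q^k-1}{q-1},\qquad \exp_q(x)=\sum_{k\ge0}\frac{x^k}{[1]_q[2]_q\cdots[k]_q}.
\end{gather*}
Recall Euler's identity of formal series $\exp_q(x)\exp_{1/q}(-x)=1$. Matrices act on functions by $(Af)(X)=\sum_YA(X,Y)f(Y)$, so Markov generators have zero row sums.
\end{Notation}

\section{Preliminaries}\label{sec:prel}

This section defines the process and recalls its $R$-matrix and $K$-matrices.

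\subsection{The process}
Fix $n\ge1$. The species, holes included, are labeled by \emph{colors} $0,1,\dots,n$. We choose any color $v$ as the background. A \emph{configuration} is a map $X\colon\Z_{>0}\to\{0,\dots,n\}$ with $X(x)=v$ for all large $x$. A site with $X(x)\ne v$ is said to carry a \emph{particle}. We write $X=(\bx,\bc)$ if the particles are at the sites $x_1>\dots>x_N$ and have colors $c_1,\dots,c_N$. Put
\[
N_+(X)=\#\{x\mid X(x)>v\},\qquad N_-(X)=\#\{x\mid X(x)<v\},\qquad |X|=N_+(X)+N_-(X).
\]

Let $V$ be the space of complex functions on the set of colors. Denote by $e_a\in V$ the indicator function of $a$, and by $\one$ the constant function $1$. Define an operator on $V\otimes V$ by
\[
(Mf)(a,b)=r(a,b)\bigl(f(b,a)-f(a,b)\bigr),\qquad
r(a,b)=\begin{cases}1,&a\ge b,\\ q,&a<b.\end{cases}
\]
For $x\ge1$, let $M_x$ be $M$ acting at the positions $x$, $x+1$. A \emph{reservoir} is a Markov generator $M_0$ on $V$, acting at position $1$. The multispecies ASEP on the half-line is the Markov chain $X_t$ with generator
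\[
H=M_0+M_1+M_2+\cdots.
\]
It does not explode, see Lemma~\ref{lem:semigroup}. We write $\Ex_X$ for the expectation given $X_0=X$, and $\Prob_t(X,Y)$ for the transition probability.

A function on configurations, restricted to those with all particles in $[1,L]$, is an element of $V^{\otimes L}$. The indicator function of $Y$ is denoted by $\delta_Y$. Let
\[
\ev,\ \ev'\colon\ V^{\otimes L}\to V^{\otimes(L-1)}
\]
be the evaluation at $v$ of the last and of the first argument, respectively.

\subsection{The $R$-matrix}
The matrices $R_x(z)=1+\phi(z)M_x$ satisfy the well-known relations
\begin{gather}
R_x(z)R_{x+1}(zw)R_x(w)=R_{x+1}(w)R_x(zw)R_{x+1}(z),\label{YB}\\
R_x(z)R_x(z^{-1})=1,\qquad R_x(1)=1,\nonumber
\end{gather}
see for instance \cite[Section~2.2]{CFRV}. For $c\ne v$ we put
\[
r_c=r(c,v),\qquad \bar r_c=r(v,c),\qquad \xi_c(z)=r_c\phi(z).
\]
The definition of $M$ gives $M(g\otimes g)=0$ for every $g\in V$. On $V^{\otimes(L+1)}$ it also gives
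\begin{gather}
\ev\ev M_L=0,\qquad \ev M_L(f\otimes e_c)=r_c\,(\ev f)\otimes e_c,\qquad f\in V^{\otimes L},\ c\ne v.\label{evM}
\end{gather}
Since $\ev(f\otimes e_c)=0$, it follows that
\begin{gather}
\ev\ev R_L(z)=\ev\ev,\qquad \ev R_L(z)(f\otimes e_c)=\xi_c(z)\,(\ev f)\otimes e_c.\label{evR}
\end{gather}

\subsection{Integrable reservoirs}
We call $M_0$ \emph{integrable} if there is an operator $K(z)$ on $V$, holomorphic near $z=1$ and acting at position $1$, such that
\begin{gather}
R_1(z/w)K(z)R_1(zw)K(w)=K(w)R_1(zw)K(z)R_1(z/w),\label{RE}\\
K(1)=1,\qquad K'(1)=2\phi'(1)M_0=\frac{2}{q-1}M_0,\qquad K(z)\one=\one.\nonumber
\end{gather}
From now on $M_0$ is integrable and $K(z)$ is fixed. We also fix a \emph{reference vector}, by which we mean $\omega\in V$ such that
\[
\omega(v)=1,\qquad K(z)\omega=\kappa(z)\omega
\]
for a scalar function $\kappa(z)$. Then $\kappa(1)=1$ and $M_0\omega=\mu\omega$, where $\mu=(q-1)\kappa'(1)/2$. One can always take $\omega=\one$, with $\kappa=1$ and $\mu=0$. Other choices may give shorter formulas.

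\begin{Example}\label{ex:CFRV}
After transposition, the $K$-matrices of \cite[Section~3.5]{CFRV} have the form
\[
K(z)=1+\lambda(z)\bigl(b_0+zb_0^++z^{-1}b_0^-\bigr),\qquad M_0=b_0+b_0^++b_0^-,
\]
where $\lambda(z)$ is a scalar function and $b_0$, $b_0^\pm$ are Markov generators. Thus all reservoirs of \cite{CFRV} are integrable in our sense. If no transition of such a reservoir produces the color $v$, then $e_v$ is a reference vector.
\end{Example}

\begin{Example}\label{ex:typeB}
The \emph{type B reservoir} changes $a$ to $n-a$ at rate $\alpha\ge0$ if $a<n/2$, and at rate $\gamma\ge0$ if $a>n/2$. Its $K$-matrix is of the above form, with $b_0^\pm=0$ and
\[
\lambda(z)=\frac{1-z^2}{\alpha+(1-q-\alpha+\gamma)z-\gamma z^2}.
\]
For $v<n/2$ and $\alpha>0$, the vector $e_v+\rho e_{n-v}$ is a reference vector if $\rho=1$ or $\rho=-\gamma/\alpha$. In the second case $\kappa(z)=1-(\alpha+\gamma)\lambda(z)$ and $\mu=-\alpha-\gamma$.
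\end{Example}

Let $\cU=\{e^\zeta\mid|\zeta|<\eta\}$. We take $\eta>0$ so small that $K(z)$ is holomorphic and $\kappa(z)\ne0$ on $\cU$, and that on the larger set $\{e^\zeta\mid|\zeta|<2\eta\}$ the logarithm is single valued and $\max(1,q)|\phi(z)|<1$.

\section{Bethe functions}\label{sec:Bethe}

Here we construct eigenfunctions of $H$ and establish the properties which will be used to integrate them.

\subsection{Creation operators}
Let $L\ge0$ and $s_1,\dots,s_L\in\cU$. On $V^{\otimes(L+1)}$ consider
\begin{gather*}
T(z)=R_1(zs_1)\cdots R_L(zs_L),\qquad
\hat T(z)=T(z^{-1})^{-1}=R_L(z/s_L)\cdots R_1(z/s_1),\\
U_L(z)=\hat T(z)K(z)T(z).
\end{gather*}
For $c\neq v$ we define operators on $V^{\otimes L}$ by
\begin{gather*}
A(z)f=\ev\hat T(z)(\omega\otimes f),\qquad
B_c(z)f=\ev U_L(z)(f\otimes e_c),\qquad
C_c(z)f=\ev'T(z)(f\otimes e_c).
\end{gather*}
They are holomorphic on $\cU$, and $A(z)$ is rational. Put $\Omega=\omega^{\otimes L}$.

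\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $B_c(1)=0$.
\item[$(ii)$] $\ev B_c(z)=\xi_c(zs_L)B_c(z)\ev$, where on the right $B_c(z)$ acts on $L-1$ sites. In particular, $B_c(z)$ preserves $\ker\ev$.
\item[$(iii)$] A permutation of $s_1,\dots,s_L$ conjugates all the operators $A(z)$, $B_c(z)$, $C_c(z)$ by one invertible operator, which is independent of $z$ and fixes $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(i)$ follows from $U_L(1)=1$. For $(ii)$, write $U_L(z)=R_L(z/s_L)U_{L-1}(z)R_L(zs_L)$. The middle factor does not act at position $L+1$. Hence \eqref{evR} gives
\[
\ev\ev U_L(z)(f\otimes e_c)=\xi_c(zs_L)\ev U_{L-1}(z)\bigl((\ev f)\otimes e_c\bigr).
\]
For $(iii)$, let a star denote the exchange of $s_x$ and $s_{x+1}$, and put $\sigma=s_{x+1}/s_x$. By \eqref{YB},
\[
T(z)R_x(\sigma)=R_{x+1}(\sigma)T^*(z),\qquad \hat T(z)R_{x+1}(\sigma)=R_x(\sigma)\hat T^*(z).
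\]
Since $R_{x+1}(\sigma)$ commutes with $K(z)$, each of the three operators $O$ satisfies $OR_x(\sigma)=R_x(\sigma)O^*$. The operator $R_x(\sigma)$ is invertible and fixes $\Omega$.
\end{proof}

\subsection{Eigenfunctions}
In this subsection all $s_x$ equal $1$. Let $\bc=(c_1,\dots,c_N)$ be a word in the colors different from $v$, and let $z_1,\dots,z_N\in\cU\setminus\{1\}$. For a configuration $X$ with all particles in $[1,L]$, set
\begin{gather}
\Psi_\bc(X;\bz)=\prod_{j=1}^N\xi_{c_j}(z_j)^{-L}\cdot\bigl(B_{c_1}(z_1)\cdots B_{c_N}(z_N)\Omega\bigr)(X).\label{Psi}
\end{gather}
By Lemma~\ref{lem:basic}$(ii)$ and $\omega(v)=1$, this does not depend on $L$. There is no relation between $N$ and $|X|$. For the configuration without particles one can take $L=0$, which gives $\prod_jK(z_j)(v,c_j)$.

\begin{prop}\label{prop:eigen}
As a function of $X$, $\Psi_\bc(X;\bz)$ is an eigenfunction of $H$ with eigenvalue
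\[
E(\bz)=\mu+\ve(z_1)+\dots+\ve(z_N).
\]
\end{prop}

\begin{proof}
We start from Sklyanin's relation \cite{Sk}
\begin{gather}
R_{L+1}(z/w)U_L(z)R_{L+1}(zw)U_L(w)=U_L(w)R_{L+1}(zw)U_L(z)R_{L+1}(z/w).\label{REU}
\end{gather}
For $L=0$ it is \eqref{RE}. For $L\ge1$, equation \eqref{YB} gives
\[
U_L(z)R_{L+1}(zw)U_L(w)=R_L(z)R_{L+1}(w)\cdot U_{L-1}(z)R_L(zw)U_{L-1}(w)\cdot R_{L+1}(z)R_L(w).
\]
The factor with argument $z/w$ is moved through these three blocks by \eqref{YB}, by induction, and by \eqref{YB} again. This proves \eqref{REU}.

Put $H_L=M_0+\dots+M_{L-1}$. Then $U_{L-1}(1)=1$ and $U_{L-1}'(1)=2\phi'(1)H_L$. Replace $L$ by $L-1$ in \eqref{REU} and differentiate at $w=1$. We obtain
\[
\phi'(1)[H_L,U_L(z)]=z\phi'(z)\bigl(R_L(z)U_{L-1}(z)M_L-M_LU_{L-1}(z)R_L(z)\bigr).
\]
Since $z\phi'(z)=\phi'(1)\phi(z)\ve(z)$, this reads
\[
[H_L,U_L(z)]=\phi(z)\ve(z)[U_{L-1}(z),M_L].
\]
Apply both sides to $f\otimes e_c$, and then apply $\ev\ev$. By \eqref{evM} and Lemma~\ref{lem:basic}$(ii)$,
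\[
\ev\,[H_L,B_c(z)]f=\ve(z)\xi_c(z)B_c(z)\ev f=\ve(z)\ev B_c(z)f.
\]
So the image of $[H_L,B_c(z)]-\ve(z)B_c(z)$ lies in $\ker\ev$. The creation operators preserve this subspace, and $H_L\Omega=\mu\Omega$. Therefore
\[
\bigl(H_L-E(\bz)\bigr)B_{c_1}(z_1)\cdots B_{c_N}(z_N)\Omega\in\ker\ev.
\]
If all particles of $X$ are in $[1,L-1]$, then this vector vanishes at $X$, and the rows of $H$ and $H_L$ indexed by $X$ coincide. As $L$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Wheel conditions and special values}
We return to general $s_1,\dots,s_L\in\cU$.

\begin{prop}\label{prop:wheel}
If $z_i=s_x$ and $z_j=s_x^{-1}$ for some $x$ and some $i<j$, then
\begin{gather}
B_{c_1}(z_1)\cdots B_{c_N}(z_N)=0.\label{wheel}
\end{gather}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}$(iii)$ we may assume $x=L$. By Lemma~\ref{lem:basic}$(ii)$ and $\xi_c(1)=0$, the image of $B_{c_j}(s_L^{-1})$ lies in $\ker\ev$, and the factors between $i$ and $j$ preserve $\ker\ev$. On the other hand, $U_L(s_L)=U_{L-1}(s_L)R_L(s_L^2)$. Thus \eqref{evR} gives
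\[
B_c(s_L)f=\xi_c(s_L^2)\,U_{L-1}(s_L)\bigl((\ev f)\otimes e_c\bigr),
\]
which is zero for $f\in\ker\ev$.
\end{proof}

We refer to \eqref{wheel} as the wheel condition. Next we introduce
\begin{gather}
W_\bc(\bz)=\prod_{i<j}\frac{\phi(z_j/z_i)}{\phi(z_iz_j)}\prod_{j=1}^N\frac{1}{\kappa(z_j)\xi_{c_j}(z_j^2)}\cdot B_{c_1}(z_1)\cdots B_{c_N}(z_N)\Omega,\label{W}\\
G_c(z)=C_c(z)A(z^{-1}).\nonumber
\end{gather}
By Lemma~\ref{lem:basic}$(i)$, the factor $\xi_{c_j}(z_j^2)^{-1}$ produces no pole. So the only possible singularities of $W_\bc$ in $\cU^N$ are simple poles along $z_iz_j=1$, $i<j$. The operator $G_c(z)$ is holomorphic on $\cU$ and does not involve $K(z)$.

Call $s_1,\dots,s_L$ \emph{generic} if they are distinct and $s_xs_y\ne1$ for all $x$, $y$, including $x=y$.

\begin{prop}\label{prop:special}
Let $s_1,\dots,s_L$ be generic, and let each $z_j$ belong to $\{s_1^{-1},\dots,s_L^{-1}\}$. Then
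\begin{gather}
W_\bc(\bz)=G_{c_1}(z_1)\cdots G_{c_N}(z_N)\Omega,\label{WG}\\
A(u)W_\bc(\bz)=\prod_{j=1}^N\xi_{c_j}(uz_j)\cdot W_\bc(\bz),\label{AW}
\end{gather}
the latter as rational functions of $u$.
\end{prop}

\begin{proof}
Suppose first that the $z_j$ are distinct. By Lemma~\ref{lem:basic}$(iii)$ we may assume $z_j=s_j^{-1}$. Put $f_{N+1}=\Omega$ and $f_j=C_{c_j}(z_j)f_{j+1}$. We claim that
\begin{gather}
f_{j+1}\in\omega^{\otimes j}\otimes V^{\otimes(L-j)},\qquad T(z_j)(f_{j+1}\otimes e_{c_j})=\omega\otimes f_j.\label{Tf}
\end{gather}
The inclusion holds for $j=N$; assume it for some $j$. In $T(z_j)$ the factor $R_j(z_js_j)$ equals $1$. The factors to its right do not act at the first $j$ positions, and the factors to its left fix $\omega^{\otimes j}$. Hence $T(z_j)(f_{j+1}\otimes e_{c_j})$ begins with $\omega^{\otimes j}$. Since $\omega(v)=1$, this gives the equality in \eqref{Tf}, as well as the inclusion for $j-1$.

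Let a superscript $+$ denote the shift of all positions by one. Applying \eqref{YB} $L$ times, we get on $V^{\otimes(L+2)}$
\[
\hat T^+(u)R_1(uz)T^+(z)=T(z)R_{L+1}(uz)\hat T(u).
\]
Set $z=z_j$, apply both sides to $\omega\otimes f_{j+1}\otimes e_{c_j}$, and evaluate the first and the last argument at $v$. On the left, $T^+(z_j)$ produces $\omega\otimes\omega\otimes f_j$, which is fixed by $R_1(uz_j)$. On the right we use \eqref{evR}. The result is
\[
A(u)f_j=\xi_{c_j}(uz_j)\,C_{c_j}(z_j)A(u)f_{j+1}.
\]
As $A(u)\Omega=\Omega$, we conclude that
\begin{gather}
A(u)f_i=\prod_{j\ge i}\xi_{c_j}(uz_j)\cdot f_i.\label{Af}
\end{gather}
By \eqref{Tf} and $K(z)\omega=\kappa(z)\omega$, we have $B_{c_i}(z_i)f_{i+1}=\kappa(z_i)A(z_i)f_i$. Together with \eqref{Af} this yields
\begin{gather}
B_{c_1}(z_1)\cdots B_{c_N}(z_N)\Omega=\prod_j\kappa(z_j)\prod_{i\le j}\xi_{c_j}(z_iz_j)\cdot f_1,\nonumber\\
G_{c_1}(z_1)\cdots G_{c_N}(z_N)\Omega=\prod_{i<j}\xi_{c_j}(z_j/z_i)\cdot f_1.\label{Gf}
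\end{gather}
Both \eqref{WG} and \eqref{AW} follow.

If the $z_j$ are not distinct, then $W_\bc(\bz)=0$ because of a factor $\phi(z_j/z_i)$. Let $i$ be the largest index such that $z_i=z_j$ for some $j>i$. Apply \eqref{Af} and \eqref{Gf} to the distinct points $z_{i+1},\dots,z_N$. They show that $A(z_i^{-1})$ multiplies $G_{c_{i+1}}(z_{i+1})\cdots G_{c_N}(z_N)\Omega$ by $\prod_{j>i}\xi_{c_j}(z_j/z_i)=0$. So the right-hand side of \eqref{WG} vanishes too.
\end{proof}

\subsection{The matrix $D$}
The operators $A(\infty)$ and $A(0)$ do not depend on the $s_x$. Their joint eigenvectors can be written down as follows.

Given configurations $X$ and $Y$, let $x_1>\dots>x_k$ be the sites where they differ. Put $a_i=X(x_i)$, $a_0=v$ and $x_{k+1}=0$. If
\[
k\ge1,\qquad a_0<a_1<\dots<a_k,\qquad Y(x_i)=a_{i-1}\quad(1\le i\le k),
\]
we set
\begin{gather}
F_+(X,Y)=\omega(a_k)\,(q-1)^{k-1}q^{p},\qquad p=\sum_{i=1}^k\#\{x\mid x_{i+1}<x<x_i,\ v<X(x)\le a_i\}.\label{Fplus}
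\end{gather}
Otherwise $F_+(X,Y)=0$. The matrix $F_-$ is defined by the same rule, with the order of colors reversed and $q$ replaced by $q^{-1}$.

If $F_\pm(X,Y)\ne0$, then $N_\pm(X)=N_\pm(Y)+1$, $N_\mp(X)=N_\mp(Y)$, and every site occupied in $Y$ is occupied in $X$. Hence $F_\pm$ commute with restriction to $[1,L]$, and each row of the mutually inverse matrices
\begin{gather}
D=\exp_q(F_+)\exp_{1/q}(F_-),\qquad D^{-1}=\exp_q(-F_-)\exp_{1/q}(-F_+)\label{D}
\end{gather}
involves only finitely many terms. If $\omega=e_v$, then $F_\pm=0$ and $D=1$.

\begin{lem}\label{lem:D}
Let $f=\sum_{k,l\ge0}f_{k,l}\in V^{\otimes L}$, where $f_{k,l}$ is supported on the configurations with $N_+=p_++k$ and $N_-=p_-+l$. If $A(\infty)f=q^{-p_+}f$ and $A(0)f=q^{p_-}f$, then $f=Df_{0,0}$.
\end{lem}

\begin{proof}
Let $u\in\{0,\infty\}$. Expanding the product $R_L(u)\cdots R_1(u)$, we can describe the row $X$ of $A(u)$ by a carrier, which starts with color $v$ and visits the sites $L,L-1,\dots,1$. Suppose it has color $b$ and meets a site of color $a$. If $a=b$, it passes with weight $1$. Otherwise it either passes with weight $r(a,b)\phi(u)$, or exchanges colors with the site with weight $1-r(a,b)\phi(u)$. Its final color $b$ contributes the factor $\omega(b)$.

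Since $\phi(\infty)=q^{-1}$, at $u=\infty$ an exchange requires $a>b$. In particular $b\ge v$ throughout. Multiply the row by $q^{N_+(X)}$, giving one factor $q$ to each site with $a>v$. An exchange now has weight $q-1$. A passage has weight $q$ if $v<a\le b$, and weight $1$ otherwise. Comparison with \eqref{Fplus} gives the first of the identities
\[
q^{N_+}A(\infty)=1+(q-1)F_+,\qquad q^{-N_-}A(0)=1+(q^{-1}-1)F_-.
\]
The second is obtained in the same way from $\phi(0)=1$.

The eigenvalue equations now read
\[
[k]_q\,f_{k,l}=F_+f_{k-1,l}\quad(k\ge1),\qquad [l]_{1/q}\,f_{k,l}=F_-f_{k,l-1}\quad(l\ge1).
\]
Their solution is $f=Df_{0,0}$.
\end{proof}

\section{Transition probabilities}\label{sec:main}

We now integrate the Bethe functions and prove the main theorem.

\subsection{Contour integrals}
For each $N$ choose $\eta>\eta_1>\dots>\eta_N>0$. The symbol $\oint$ means that $z_j$ runs once counterclockwise along the contour $|\log z_j|=\eta_j$. Thus the contours are nested around $1$, and that of $z_N$ is the innermost. For a word $\bc$ of length $N$ put
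\begin{gather}
\dd\nu_\bc(\bz)=\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\,\frac{1-qz_iz_j}{1-z_iz_j}\
\prod_{j=1}^N\frac{1-qz_j^2}{(1-z_j^2)\kappa(z_j)}\,\frac{\phi'(z_j)}{1-\bar r_{c_j}\phi(z_j)}\,\frac{\dd z_j}{2\pi\ii}.\label{nu}
\end{gather}
The fraction containing $\phi'$ equals $1/(qz_j-1)$ if $c_j>v$, and $1/(z_j(qz_j-1))$ if $c_j<v$. For $Y=(\by,\bc)$ define
\begin{gather}
I_t(X,Y)=\oint e^{tE(\bz)}\,\Psi_\bc(X;\bz)\prod_{j=1}^N\xi_{c_j}(z_j)^{y_j-1}\,\dd\nu_\bc(\bz).\label{I}
\end{gather}
For $N=0$ this means $e^{\mu t}\prod_x\omega(X(x))$.

For an arbitrary configuration $Y$ and an arbitrary word $\bc$ of length $N$, define the dual function
\begin{gather}
\Phi_\bc(Y;\bz)=\sum_{x_1>\dots>x_N\ge1}D^{-1}\bigl((\bx,\bc),Y\bigr)\prod_{j=1}^N\xi_{c_j}(z_j)^{x_j-1}.\label{Phi}
\end{gather}
The coefficient vanishes unless all occupied sites of $Y$ are among the $x_j$. Moreover, \eqref{Fplus} does not change when a site of color $v$ is inserted into both configurations. So for fixed $\bc$ and $Y$ the coefficient depends only on the set of indices $j$ for which $x_j$ is occupied in $Y$. Thus \eqref{Phi} is a finite combination of multiple geometric series. It converges uniformly on the contours, and its sum is a rational function.

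\begin{Example}
Take the type B reservoir with $n=2$, $v=0$ and $\omega=e_0+\rho e_2$, as in Example~\ref{ex:typeB}. Let $Y$ consist of one second class particle (color $1$) at the site $y$, and write $\phi_j=\phi(z_j)$. Apart from those which vanish identically, the dual functions with $N\le2$ are
\begin{gather*}
\Phi_{(1)}=\phi_1^{y-1},\qquad
\Phi_{(2,1)}=-q\rho\,\frac{\phi_1^y\phi_2^{y-1}}{1-\phi_1},\\
\Phi_{(1,2)}=(1-q)\rho\,\frac{\phi_1^y\phi_2^{y-1}}{1-\phi_1}-\rho\,\phi_1^{y-1}\frac{1-\phi_2^{y-1}}{1-\phi_2}.
\end{gather*}
\end{Example}

\subsection{Single integrals}
Let all $s_x$ equal $1$. For $1\le y\le L$ and $c\ne v$, consider the operator on $V^{\otimes L}$
\[
\cG_{y,c}=\oint\frac{\xi_c(z)^{y-L-1}\,\xi_c'(z)}{1-\bar r_c\phi(z)}\,G_c(z)\,\frac{\dd z}{2\pi\ii}.
\]

\begin{lem}\label{lem:local}
The vector $\cG_{y,c}\delta_X$ is supported on configurations whose multiset of particle colors is that of $X$ with one $c$ added. If all particles of $X$ lie to the left of $y$, then $\cG_{y,c}\delta_X=\delta_{X^y}$, where $X^x$ denotes $X$ with a particle of color $c$ added at $x$.
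\end{lem}

\begin{proof}
Let $Q$ be the operator $g\mapsto(\ev g)\otimes e_c$ on $V^{\otimes(L+1)}$, and put
\[
Q_{L+1}=Q,\qquad Q_k=R_k(z)Q_{k+1}R_k(z)^{-1}\quad(1\le k\le L).
\]
Then $Q_k$ acts only at the positions $k,\dots,L+1$, and $G_c(z)f=\ev'Q_1(\omega\otimes f)$.

We claim that $Q_k-Q_{k+1}=O\bigl((z-1)^{L+1-k}\bigr)$. For $k=L$ this follows from $R_L(1)=1$. Since $R_{k-1}(z)$ commutes with $Q_{k+1}$, we have
\[
Q_{k-1}-Q_k=R_{k-1}(z)(Q_k-Q_{k+1})R_{k-1}(z)^{-1}-(Q_k-Q_{k+1}).
\]
So each step raises the order of vanishing by at least one, which proves the claim.

It follows that $Q_1-Q_{y+1}=O\bigl((z-1)^{L+1-y}\bigr)$, and in the integral we may replace $Q_1$ by $Q_{y+1}$. The latter does not act on the factor $\omega$. It acts on $f$ as
\[
R_y(z)\cdots R_{L-1}(z)\,Q\,\bigl(R_y(z)\cdots R_{L-1}(z)\bigr)^{-1},
\]
where $Q$ now acts at the site $L$. The $R$-matrices preserve the multiset of colors, while $Q$ sends $e_v$ to $e_c$ and the other $e_a$ to $0$. This gives the first assertion.

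For the second, the inverse $R$-matrices fix $\delta_X$, and $Q\delta_X=\delta_{X^L}$. Using
\[
R(z)(e_v\otimes e_c)=\bigl(1-\bar r_c\phi(z)\bigr)e_v\otimes e_c+\xi_c(z)\,e_c\otimes e_v,
\]
we find that the image of $\delta_X$ is
\[
\xi_c(z)^{L-y}\,\delta_{X^y}+\bigl(1-\bar r_c\phi(z)\bigr)\sum_{x=y+1}^L\xi_c(z)^{L-x}\,\delta_{X^x}.
\]
Take $\xi=\xi_c(z)$ as a local coordinate at $z=1$. The first term contributes $\delta_{X^y}$ to the integral. The others contribute multiples of $\oint\xi^{y-x-1}\dd\xi=0$.
\end{proof}

\subsection{The main formula}

\begin{thm}\label{thm:main}
Let $n\ge1$ and the background color $v$ be arbitrary. Let $M_0$ be an integrable reservoir, and let $\omega$ be a reference vector, for example $\omega=\one$. For all configurations $X$, $Y$ and all $t\ge0$, the following hold.
\begin{enumerate}\itemsep=2pt
\item[$(i)$] $\Ex_X\bigl[D(X_t,Y)\bigr]=I_t(X,Y)$.
\item[$(ii)$] The transition probability is given by the absolutely convergent series
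\begin{gather}
\Prob_t(X,Y)=\sum_{N\ge|Y|}\ \sum_{c_1,\dots,c_N\ne v}\ \oint e^{tE(\bz)}\,\Psi_\bc(X;\bz)\,\Phi_\bc(Y;\bz)\,\dd\nu_\bc(\bz).\label{main}
\end{gather}
\item[$(iii)$] If $\omega=e_v$, then $\Prob_t(X,Y)=I_t(X,Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
The essential step is the initial condition
\begin{gather}
I_0(X,Y)=D(X,Y).\label{init}
\end{gather}
Let $Y=(\by,\bc)$ have $N$ particles, and choose $L$ so that all particles of $X$ and $Y$ lie in $[1,L]$. For $N=0$, equation \eqref{init} is Lemma~\ref{lem:D} applied to $f=\Omega$. Let $N\ge1$. For inhomogeneities with $|\log s_x|<\eta_N$, put
\[
J=\oint W_\bc(\bz)\prod_{j=1}^Ng_j(z_j)\frac{\dd z_j}{2\pi\ii},\qquad
g_j(z)=\frac{\xi'_{c_j}(z)}{1-\bar r_{c_j}\phi(z)}\prod_{x=y_j}^L\frac1{\xi_{c_j}(zs_x)}.
\]
The vector $J\in V^{\otimes L}$ depends continuously on the $s_x$. Comparing \eqref{Psi}, \eqref{W} and \eqref{nu}, we see that $J(X)=I_0(X,Y)$ when all $s_x$ equal $1$.

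Assume that the $s_x$ are generic. Then the poles of $g_j$ in $\cU$ are the simple poles $s_x^{-1}$, $y_j\le x\le L$. We integrate in the order $z_N,z_{N-1},\dots,z_1$.

Suppose that we have taken residues at $z_j=s_{x_j}^{-1}$ for all $j>i$, with distinct $x_j$, and consider the integrand as a function of $z_i$. The poles $z_i=z_k^{-1}$ with $k<i$ lie outside its contour, because $\eta_k>\eta_i$. The factors $\phi(z_iz_j)^{-1}$ with $j>i$ have poles at
\[
z_i=s_{x_j},\qquad j>i,
\]
which lie inside. These points are distinct and differ from the poles of $g_i$, so the poles there are at most simple. By the wheel condition \eqref{wheel}, they are cancelled. Only the poles $z_i=s_x^{-1}$ of $g_i$ remain. Those with $x\in\{x_{i+1},\dots,x_N\}$ have zero residue, because of the factor $\phi(z_j/z_i)$. So the procedure continues, and it ends with
\begin{gather}
J=\sum_{x_1,\dots,x_N=1}^L\ \prod_{j=1}^N\operatorname*{res}_{z=s_{x_j}^{-1}}g_j(z)\cdot W_\bc\bigl(s_{x_1}^{-1},\dots,s_{x_N}^{-1}\bigr).\label{Jres}
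\end{gather}

We draw two conclusions from \eqref{Jres}. First, $\xi_c(\infty)=r_c/q$ and $\xi_c(0)=r_c$, so \eqref{AW} gives
\begin{gather}
A(\infty)J=q^{-N_+(Y)}J,\qquad A(0)J=q^{N_-(Y)}J.\label{AJ}
\end{gather}
Second, by \eqref{WG} the sum \eqref{Jres} factorizes. Since $G_c(z)$ is holomorphic on $\cU$, we get
\begin{gather}
J=\Bigl(\oint g_1(z_1)G_{c_1}(z_1)\frac{\dd z_1}{2\pi\ii}\Bigr)\cdots\Bigl(\oint g_N(z_N)G_{c_N}(z_N)\frac{\dd z_N}{2\pi\ii}\Bigr)\Omega.\label{JG}
\end{gather}
By continuity, \eqref{AJ} and \eqref{JG} remain true when all $s_x$ equal $1$. In that case
\[
J=\cG_{y_1,c_1}\cdots\cG_{y_N,c_N}\Omega.
\]
Now $\Omega$ is the sum of $e_v^{\otimes L}$ and of terms with at least one particle. Since $y_1>\dots>y_N$, Lemma~\ref{lem:local} shows that $e_v^{\otimes L}$ contributes exactly $\delta_Y$ to $J$. The contribution of the other terms is supported on configurations $Z$ with $N_\pm(Z)\ge N_\pm(Y)$ and $|Z|>N$. By \eqref{AJ} and Lemma~\ref{lem:D}, we have $J=D\delta_Y$. This proves \eqref{init}.

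We pass to $t>0$. By Lemma~\ref{lem:bounds}, the functions $\Psi_\bc(\,\cdot\,;\bz)$ are dominated, for $\bz$ on the contours, by one tempered function. By Lemma~\ref{lem:semigroup} and Proposition~\ref{prop:eigen},
\[
\Ex_X\bigl[\Psi_\bc(X_t;\bz)\bigr]=e^{tE(\bz)}\Psi_\bc(X;\bz).
\]
Take the expectation of $D(X_t,Y)=I_0(X_t,Y)$ and use Fubini's theorem. This gives $(i)$. If $\omega=e_v$ then $D=1$, so $(iii)$ follows.

Finally, write $\delta_Y(X_t)=\sum_ZD(X_t,Z)D^{-1}(Z,Y)$. By Lemmas~\ref{lem:semigroup} and~\ref{lem:bounds}, the sum of the absolute values of the terms has finite expectation. Hence
\[
\Prob_t(X,Y)=\sum_ZI_t(X,Z)\,D^{-1}(Z,Y),
\]
and this series converges absolutely. Collect the terms $Z=(\bx,\bc)$ with a given word $\bc$. Since \eqref{Phi} converges uniformly on the contours, we may sum over $\bx$ under the integral sign. The result is \eqref{main}.
\end{proof}

\section{Moments of height functions}\label{sec:moments}

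For suitable observables no infinite sum is needed. Throughout this section $v=0$ and $\omega=\one$. Then $\kappa=1$, $\mu=0$, $\xi_c=\phi$, and \eqref{nu} does not depend on the colors.

\subsection{General initial data}
For $c\ge1$ let $\chi_c=e_c+\dots+e_n$, and define the height function
\[
h_c(X,y)=\#\{x>y\mid X(x)\ge c\}.
\]
Given $y_1>\dots>y_N\ge1$ and arbitrary colors $c_1,\dots,c_N\ge1$, put
\[
\mathcal O_{\by,\bc}(X)=\prod_{j=1}^N\chi_{c_j}\bigl(X(y_j)\bigr)\,q^{h_{c_j}(X,y_j)}
=\prod_{j=1}^N\frac{q^{h_{c_j}(X,y_j-1)}-q^{h_{c_j}(X,y_j)}}{q-1}.
\]
For $n=1$ this is, up to normalization, the duality function of \cite{Sc2}.

\begin{thm}\label{thm:moments}
For every integrable reservoir and every initial configuration $X$,
\[
\Ex_X\bigl[\mathcal O_{\by,\bc}(X_t)\bigr]=\sum_{b_1\ge c_1,\,\dots,\,b_N\ge c_N}q^{\#\{(i,j)\,\mid\, i<j,\ b_i\ge c_j\}}\,I_t\bigl(X,(\by,\bb)\bigr).
\]
\end{thm}

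\begin{proof}
Take $L\ge y_1$ and put $g_x=\prod_{j\colon y_j<x}q^{\chi_{c_j}}\in V$, with products and powers taken pointwise. The restriction of $\mathcal O_{\by,\bc}$ to $[1,L]$ is $f=w_1\otimes\dots\otimes w_L$, where $w_{y_j}=g_{y_j}\chi_{c_j}$ and $w_x=g_x$ at the other sites.

For any $g\in V$ we have
\begin{gather}
R(\infty)(g\otimes g)=g\otimes g,\qquad R(\infty)(g\otimes g\chi_c)=q^{-1}\,g\chi_c\otimes gq^{\chi_c}.\label{local}
\end{gather}
Indeed, $M$ commutes with multiplication by $g\otimes g$, so it suffices to take $g=\one$. The second identity then reads
\[
\chi_c(b)+q^{-1}r(a,b)\bigl(\chi_c(a)-\chi_c(b)\bigr)=\chi_c(a)\,q^{\chi_c(b)-1},
\]
and it holds for each of the four values of $(\chi_c(a),\chi_c(b))$.

Apply \eqref{local} at $x=1,\dots,L$ in turn, starting from $g_1=\one$. We get $\hat T(\infty)(\one\otimes f)=q^{-N}f\otimes g_{L+1}$. As $g_{L+1}(0)=1$, it follows that $A(\infty)f=q^{-N}f$. We also have $A(0)=1$, since no color is below $v$.

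The function $f$ vanishes on configurations with fewer than $N$ particles. Its $N$-particle component is
\[
\sum_{b_1\ge c_1,\,\dots,\,b_N\ge c_N}q^{\#\{(i,j)\,\mid\, i<j,\ b_i\ge c_j\}}\,\delta_{(\by,\bb)}.
\]
By Lemma~\ref{lem:D}, $\mathcal O_{\by,\bc}$ is the image of this function under $D$. Now apply Theorem~\ref{thm:main}$(i)$.
\end{proof}

\subsection{The type B random walk}
Take $n=2m-1$, the reservoir of Example~\ref{ex:typeB}, and the initial configuration
\[
X^\circ(x)=\max(m-x,0).
\]
This is the random walk on signed permutations of \cite{Bu,He}, started at the identity, in which one follows the labels $1,\dots,m-1$ and records only the signs of the other labels. Since $m$ is arbitrary, Theorem~\ref{thm:main} determines the law of the walk at time $t$. For ordered colors the moments take a closed form.

\begin{cor}\label{cor:typeB}
Let $c_j=m+k_j$, where $m>k_1\ge\dots\ge k_N\ge0$. For all $\alpha,\gamma\ge0$,
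\begin{align*}
\Ex_{X^\circ}\bigl[\mathcal O_{\by,\bc}(X_t)\bigr]={}&\alpha^Nq^{N(N-1)/2}\oint\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\,\frac{1-qz_iz_j}{1-z_iz_j}\\
&\times\prod_{j=1}^N\frac{(1-qz_j^2)\,\phi(z_j)^{y_j+k_j-1}\,e^{t\ve(z_j)}}{\alpha+(1-q-\alpha+\gamma)z_j-\gamma z_j^2}\,\frac{\dd z_j}{2\pi\ii\,(qz_j-1)}.
\end{align*}
\end{cor}

\begin{proof}
Take $L\ge m$. For $0\le k<m$, let $S_k$ be the set of configurations on $[1,L]$ with $X(x)=m-x$ for $x\le k$ and $X(x)<m-k$ for $x>k$. Then $X^\circ\in S_{k_1}\subset\dots\subset S_{k_N}$.

We claim that for $X\in S_k$ the row $X$ of $\sum_{b\ge m+k}B_b(z)$ is supported on $S_k$ and has sum $\alpha\lambda(z)\phi(z)^{k+L}$. To see this, follow the state $(X,0)$ through the factors $R_L,\dots,R_1,K,R_1,\dots,R_L$. At the end its last entry must be at least $m+k$. All entries are initially below $m$, so $K$ must flip a color below $m-k$.

The factors $R_L,\dots,R_{k+1}$ rearrange the entries at positions greater than $k$, with total weight $1$. Each of $R_k,\dots,R_1$ must then exchange its two entries, with weight $\phi(z)$, to bring such a color to position $1$. The flip has weight $\alpha\lambda(z)$. The new color is the largest one present, and it must be moved by all of $R_1,\dots,R_L$, with weight $\phi(z)^L$. The resulting configuration lies in $S_k$. This proves the claim.

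Applying the claim for $k=k_1,\dots,k_N$ in turn, we obtain
\[
\sum_{b_1\ge c_1,\,\dots,\,b_N\ge c_N}\Psi_\bb(X^\circ;\bz)=\prod_{j=1}^N\alpha\lambda(z_j)\phi(z_j)^{k_j}.
\]
For $i<j$ we have $b_i\ge c_i\ge c_j$, so every exponent of $q$ in Theorem~\ref{thm:moments} equals $N(N-1)/2$. The formula follows from \eqref{nu} and \eqref{I}.
\end{proof}

\begin{rem}
The integral depends on the sites and colors only through the sums $y_j+k_j$. This is a shift invariance of the kind discovered in \cite{He}.
\end{rem}

\appendix

\section{Convergence estimates}\label{sec:conv}

For $X=(\bx,\bc)$ put $\ell(X)=\sum_jx_j$, so that $|X|^2\le2\ell(X)$. We call a function $f$ \emph{tempered} if $|f(X)|\le\Lambda^{\ell(X)+1}$ for some constant $\Lambda\ge1$. Below, $\Lambda$ denotes constants which may change from line to line.

\begin{lem}\label{lem:semigroup}
The chain $X_t$ does not explode. If $f$ is tempered, then $\Ex_X|f(X_t)|<\infty$ and
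\[
\Ex_X\bigl[f(X_t)\bigr]=\sum_{k\ge0}\frac{t^k}{k!}(H^kf)(X).
\]
\end{lem}

\begin{proof}
Let $|H|$ be the matrix of absolute values of the entries of $H$. A jump changes $\ell$ by at most $1$. The row $X$ of $|H|$ has sum $O(|X|+1)$, hence at most $\Lambda\sqrt{\ell(X)+1}$. Therefore
\[
\bigl(|H|^k|f|\bigr)(X)\le\Lambda^{\ell(X)+k+1}\bigl(\ell(X)+k\bigr)^{k/2},
\]
and $\sum_kt^k\bigl(|H|^k|f|\bigr)(X)/k!$ converges for every $t$.

Let $H^{(p)}$ be the submatrix of $H$ on the finite set $\{\ell\le p\}$, and let $\tau_p$ be the exit time from this set. For $p\ge\ell(X)$,
\[
\Ex_X\bigl[f(X_t);\,t<\tau_p\bigr]=\bigl(e^{tH^{(p)}}f\bigr)(X).
\]
By dominated convergence, the right-hand side tends to $\sum_kt^k(H^kf)(X)/k!$ as $p\to\infty$. For $f=1$ the limit is $1$, so there is no explosion. Applied to $|f|$, the same identity gives integrability by monotone convergence. The formula for $f$ then follows by dominated convergence.
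\end{proof}

\begin{lem}\label{lem:bounds}
Fix $\bc$ and $Y$. The following functions of $X$ are tempered:
\[
\sup_{\bz}|\Psi_\bc(X;\bz)|,\qquad \sum_Z|D(X,Z)|\,|D^{-1}(Z,Y)|.
\]
The supremum is taken over the contours of integration.
\end{lem}

\begin{proof}
In \eqref{Psi} we may take $L=\ell(X)$. On the contours, $|\xi_{c_j}(z_j)|^{-1}$ is bounded, and so are the operator norms of $R_x(z_j)$ and $K(z_j)$ with respect to the supremum norm on functions. There are $N(2L+1)$ such operator factors, and $\|\Omega\|_\infty=\|\omega\|_\infty^L$. This proves the first assertion.

By \eqref{Fplus}, the row $X$ of $F_\pm$ has at most $2^{|X|}$ nonzero entries, each of absolute value at most $\Lambda^{|X|}$. Only powers $F_\pm^k$ with $k\le|X|$ contribute to the row $X$ of \eqref{D}, and $[k]_{q^{\pm1}}\ge1$ for $k\ge1$. Hence the absolute values of the entries in the row $X$ of $D$, and of $D^{-1}$, add up to at most $\Lambda^{|X|^2}$. Since $D(X,Z)\ne0$ implies $|Z|\le|X|$, and $|X|^2\le2\ell(X)$, the second assertion follows.
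\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} Barraquand G., Corwin I., Markov duality and Bethe ansatz formula for half-line open ASEP, arXiv:2212.07349.

\bibitem{BW1} Borodin A., Wheeler M., Colored stochastic vertex models and their spectral theory, \emph{Ast\'erisque} \textbf{437} (2022).

\bibitem{BW2} Borodin A., Wheeler M., Observables of coloured stochastic vertex models and their polymer limits, \emph{Probab. Math. Phys.} \textbf{1} (2020).

\bibitem{Bu} Bufetov A., Interacting particle systems and random walks on Hecke algebras, arXiv:2003.02730.

\bibitem{BK} Bufetov A., Korotkikh S., Observables of stochastic colored vertex models and local relation, \emph{Comm. Math. Phys.} \textbf{386} (2021).

\bibitem{BT} Bufetov A., Tian Y., Stationary measures and boundary correlations for multispecies half-line ASEP, arXiv:2610.34530.

\bibitem{CLSW} Cao J., Lin H.-Q., Shi K.-J., Wang Y., Exact solution of XXZ spin chain with unparallel boundary fields, \emph{Nuclear Phys.~B} \textbf{663} (2003).

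\bibitem{CGRS} Carinci G., Giardin\`a C., Redig F., Sasamoto T., A generalized asymmetric exclusion process with $U_q(\mathfrak{sl}_2)$ stochastic duality, \emph{Probab. Theory Related Fields} \textbf{166} (2016).

\bibitem{CFRV} Crampe N., Finn C., Ragoucy E., Vanicat M., Integrable boundary conditions for multi-species ASEP, \emph{J.~Phys.~A} \textbf{49} (2016), arXiv:1606.01018.

\bibitem{GMRW} de Gier J., Mead W., Remenik D., Wheeler M., Pfaffian transition probability and correlation kernel of TASEP in half-space, arXiv:2512.02286.

\bibitem{GMW} de Gier J., Mead W., Wheeler M., Transition probability and total crossing events in the multi-species asymmetric exclusion process, arXiv:2109.14232.

\bibitem{FJM} Feigin B., Jimbo M., Mukhin E., Quantum toroidal comodule algebra of type $A_{n-1}$ and integrals of motion, \emph{SIGMA} \textbf{18} (2022), 051, arXiv:2112.14631.

\bibitem{GGMW} Garbali A., de Gier J., Mead W., Wheeler M., Symmetric functions from the six-vertex model in half-space, \emph{Ann. Henri Poincar\'e} \textbf{26} (2025).

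\bibitem{GGGMW} Garbali A., Gazi C., de Gier J., Mead W., Wheeler M., On transition probabilities for the ASEP on the half-line, arXiv:2611.12258.

\bibitem{He} He J., Shift invariance of half space integrable models, arXiv:2205.13029.

\bibitem{KMT} Kitanine N., Maillet J.M., Terras V., Form factors of the XXZ Heisenberg spin-$\frac12$ finite chain, \emph{Nuclear Phys.~B} \textbf{554} (1999).

\bibitem{Ku} Kuan J., Two dualities: Markov and Schur--Weyl, arXiv:2006.13879.

\bibitem{Le} Lee E., Exact formulas of the transition probabilities of the multi-species asymmetric simple exclusion process, \emph{SIGMA} \textbf{16} (2020), 139, arXiv:1809.07362.

\bibitem{Sc2} Sch\"utz G.M., Duality relations for asymmetric exclusion processes, \emph{J.~Stat. Phys.} \textbf{86} (1997).

\bibitem{Sc1} Sch\"utz G.M., Exact solution of the master equation for the asymmetric exclusion process, \emph{J.~Stat. Phys.} \textbf{88} (1997).

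\bibitem{Sk} Sklyanin E.K., Boundary conditions for integrable quantum systems, \emph{J.~Phys.~A} \textbf{21} (1988).

\bibitem{TW1} Tracy C.A., Widom H., Integral formulas for the asymmetric simple exclusion process, \emph{Comm. Math. Phys.} \textbf{279} (2008).

\bibitem{TW2} Tracy C.A., Widom H., On the asymmetric simple exclusion process with multiple species, \emph{J.~Stat. Phys.} \textbf{150} (2013).

\bibitem{TW3} Tracy C.A., Widom H., The Bose gas and asymmetric simple exclusion process on the half-line, \emph{J.~Stat. Phys.} \textbf{150} (2013), arXiv:1205.4054.

\bibitem{TW4} Tracy C.A., Widom H., The asymmetric simple exclusion process with an open boundary, \emph{J.~Math. Phys.} \textbf{54} (2013).

\end{thebibliography}

\end{document}
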